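\documentclass[10pt,reqno]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bd}{\mathbf{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\begin{document}

\title{Enhancement of near-cloaking for the Helmholtz equation:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Ammari, Kang, Lee and Lim
\cite{AKLL2} that a cloak built from an S-vanishing structure of order $N$
has far-field pattern $o(\rho^{2N})$ and scattering cross section
$o(\rho^{4N})$, where $\rho$ is the regularization parameter. The main step
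is to bound the scattering coefficients of all orders at once. We do this
with one integration by parts and the recurrence relations for Bessel
functions. Neither layer potentials nor transfer matrices are needed, and
the constants in the bound do not depend on the materials or on the number
of layers.
\end{abstract}

\noindent {\footnotesize {\bf AMS subject classifications.} 35J05, 35R30, 33C10}

\noindent {\footnotesize {\bf Key words.} near-cloaking, Helmholtz equation,
scattering coefficients, layered structures, Bessel recurrence}

\section{Introduction}

A cloak is a medium which surrounds a target and prevents it from being
detected by scattered waves. Transformation optics \cite{GLU, Leon, PSS}
produces such media by opening a point into a hole, at the price of singular
coefficients. If one opens a disk of small radius $\rho$ instead, the
coefficients are nonsingular but the cloaking is approximate
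\cite{KSVW, KOVW}. In two dimensions, with a Neumann condition on the
boundary of the hole, the error is of order $\rho^2$ \cite{LLS}. Ammari,
Kang, Lee and Lim showed that the error can be reduced by coating the small
disk with suitable layers before it is opened, first for the conductivity
equation \cite{AKLL1} and then for the Helmholtz equation \cite{AKLL2}. See
\cite{AKLLY} and \cite{AAHWY} for Maxwell's equations and for elasticity.

Our purpose is to give an elementary proof of the main result of
\cite{AKLL2}, Theorem 4.2 there. It says that if the scattering coefficients
$W_n(t)$ of the coated disk are $o(t^{2N})$ for $|n|\le N$ as the frequency
$t$ tends to $0$, then the far-field pattern of the cloak is $o(\rho^{2N})$.

The hypothesis concerns finitely many coefficients, so the difficulty is to
control all the others, uniformly in $n$ and $t$. In \cite{AKLL2} the field
is represented by layer potentials, and the control comes from a theorem of
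\cite{AK} on the uniform invertibility, at low frequencies, of a system of
boundary integral equations. This argument is given for a homogeneous
inclusion and carried over to layered ones by analogy. The coefficients of
low order are analyzed by expanding a product of transfer matrices. The same
scheme is followed in \cite{AKLLY}.

We use only one fact about the coating: at low frequency, the energy of each
mode $n\ge1$ in it is nonnegative. If the mode is $J_n+bH_n$ outside the
coating, the Bessel recurrence turns this fact into the inequality
\[
 |J_{n+1}+bH_{n+1}|\le |J_{n-1}+bH_{n-1}|
\]
on the outer boundary. Since $|H_{n+1}|$ is much larger than the other three
functions, $b$ must be small.

Several related ideas are known. Reading off a partial wave from its Cauchy
data on the boundary of the scatterer is a textbook method \cite{Sak}. For
the conductivity equation, bounds on the polarization tensors of layered
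balls which do not depend on the layers appear in \cite{AKLL1} and
\cite[Section 2.2]{GL}; Lemma \ref{bound} below is a counterpart at nonzero
frequency. For a homogeneous disk with constant permeability, Capdeboscq
\cite{Cap} obtained modal bounds with constants independent of the contrast,
using finer properties of Bessel functions. The cloak itself, and the
reduction of the theorem to a bound on $W_n$ by a Fourier expansion and a
change of variables, are due to \cite{AKLL2}. We include proofs of both
reduction steps.

Section 2 contains the bound on the scattering coefficients. We apply it to
S-vanishing structures in Section 3 and obtain the theorem in Section 4.
Section 5 is a complement on which the proof does not depend. It makes the
hypothesis explicit, sharpens the rate to $O(\rho^{2N+2})$, and gives an
example.

\section{Scattering coefficients}

Let $J_n$ and $Y_n$ be the Bessel functions and $H_n=J_n+iY_n$ the Hankel
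function of the first kind. We recall from \cite[Sections 9.1, 9.2]{AS} that,
for $s>0$,
\begin{align}
 & Z_{n\mp1}(s)=\frac ns Z_n(s)\pm Z_n'(s) \quad\mbox{for } Z=J \mbox{ and } Z=H,
 \label{rec}\\
 & |J_n(s)|\le \frac{(s/2)^n}{n!} \quad\mbox{for } n\ge0, \label{Jbound}\\
 & H_n(s)\sim i^{-n}\sqrt{\frac{2}{\pi s}}\,e^{i(s-\pi/4)} \quad\mbox{as } s\to\infty.
 \label{large}
\end{align}
As $s\to0$ we have $H_0(s)=O(|\ln s|)$ and $|H_1(s)|\sim 2/(\pi s)$. So we
may fix an absolute constant $t_0\in(0,1/4]$ such that
\begin{equation}\label{small}
 |H_1(s)|\ge \max\Big\{|H_0(s)|,\ \frac1{2s}\Big\}\quad\mbox{for } 0<s\le 2t_0.
\end{equation}

We consider the layered structures of \cite{AKLL2}. Let
$2=r_1>\dots>r_{L+1}=1$. The permeability $\mu$ and the permittivity $\ep$
are positive constants $\mu_j$ and $\ep_j$ for $r_{j+1}\le|\Bx|<r_j$, and
equal $1$ for $|\Bx|\ge2$. The unit disk is insulated. Put
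\[
 \Omega:=\{\Bx\in\RR^2:|\Bx|>1\},\qquad \kappa:=\max_{1\le j\le L}\sqrt{\mu_j\ep_j}.
\]
For a frequency $t>0$ and a direction $\Bd=(\cos\theta,\sin\theta)$, the total
field $u$ is the weak solution to the standard scattering problem
\begin{equation}\label{scat}
 \begin{cases}
 \nabla\cdot\mu^{-1}\nabla u+t^2\ep u=0 \quad\mbox{in }\Omega,\\
 \p u/\p\nu=0 \quad\mbox{on }\p\Omega,\\
 u-e^{it\Bd\cdot\Bx}\mbox{ is outgoing}.
 \end{cases}
\end{equation}
Write $\Bx=r(\cos\theta',\sin\theta')$. The far-field pattern
$A_\infty[t]=A_\infty[\mu,\ep,t]$ is normalized by
\begin{equation}\label{far}
 u(\Bx)-e^{it\Bd\cdot\Bx}=-ie^{-\pi i/4}\frac{e^{itr}}{\sqrt{8\pi tr}}
 \Big(A_\infty[t](\theta,\theta')+o(1)\Big)\quad\mbox{as } r\to\infty.
\end{equation}
As for every outgoing wave, the limit is uniform in $\theta'$ and the pattern
is continuous in $\theta'$ \cite{CK}.

The $n$-th angular Fourier coefficient of $u$ satisfies
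\begin{equation}\label{ode}
 \Big(\frac r\mu f'\Big)'=\frac{n^2-t^2r^2\mu\ep}{\mu r}\,f\quad\mbox{for } r>1,
 \qquad f'(1)=0,
\end{equation}
with $f$ and $rf'/\mu$ continuous across the interfaces. The solutions to
\eqref{ode} are the multiples of the real solution $y_n$ with $y_n(1)=1$. For
$r>2$,
\[
 y_n(r)=\alpha J_n(tr)+\beta Y_n(tr)=(\alpha+i\beta)J_n(tr)-i\beta H_n(tr),
\]
where $\alpha$ and $\beta$ are real and not both zero. Thus
$\alpha+i\beta\neq0$, and \eqref{ode} has exactly one solution of the form
\begin{equation}\label{fn}
 f_n(r)=J_n(tr)+b_nH_n(tr)\quad\mbox{for } r>2.
\end{equation}

\begin{definition}
The $n$-th scattering coefficient of the structure at frequency $t$ is
$W_n(t)=W_n[\mu,\ep,t]:=4ib_n$.
\end{definition}

These are the coefficients $W_n$ of \cite[Section 3]{AKLL2}. Replacing $n$ by
$-n$ leaves \eqref{ode} unchanged and multiplies $J_n$ and $H_n$ by $(-1)^n$,
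so $W_{-n}=W_n$. The following estimate is the main step of the paper.

\begin{lemma}\label{bound}
If $n\ge1$, $0<t\le t_0$ and $2\kappa t\le n$, then
\[
 |W_n(t)|\le \frac{32\,(2t^2)^n}{n!\,(n-1)!}.
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{ode} by $\bar f$ and integrating by parts over $(1,2)$, we
get
\begin{equation}\label{energy}
 2f'(2+)\overline{f(2)}
 =\int_1^2\Big(\frac r\mu|f'|^2+\frac{n^2-t^2r^2\mu\ep}{\mu r}|f|^2\Big)dr\ \ge0.
\end{equation}
Put $s=2t$ and $Z_m=J_m+b_nH_m$, with the same $b_n$ for all $m$. For $f=f_n$,
\eqref{energy} says that $Z_n'(s)\overline{Z_n(s)}\ge0$. By \eqref{rec}, it
follows that $|Z_{n+1}(s)|\le|Z_{n-1}(s)|$. With $h_m=|H_m(s)|$, the triangle
inequality and \eqref{Jbound} then give
\begin{equation}\label{key}
 |b_n|\,(h_{n+1}-h_{n-1})\le|J_{n-1}(s)|+|J_{n+1}(s)|\le\frac{2t^{n-1}}{(n-1)!}.
\end{equation}

By \eqref{rec} again, $H_{m+1}=(2m/s)H_m-H_{m-1}$. Hence, if $m\ge1$ and
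$h_m\ge h_{m-1}$, then
\[
 h_{m+1}-h_{m-1}\ge\Big(\frac{2m}s-2\Big)h_m\ge\frac ms\,h_m,
\]
because $s\le1/2$. In particular $h_{m+1}\ge(m/s)h_m\ge h_m$. Starting from
\eqref{small}, we obtain by induction
\[
 h_{n+1}-h_{n-1}\ge\frac{n!}{s^n}\,h_1\ge\frac{n!}{2(2t)^{n+1}}.
\]
Inserting this into \eqref{key} proves the lemma.
\end{proof}

We next express the far-field pattern in terms of the $W_n$.

\begin{lemma}\label{fourier}
For $0<t\le t_0$,
\[
 A_\infty[t](\theta,\theta')=\sum_{n\in\ZZ}W_n(t)\,e^{in(\theta'-\theta)}.
\]
\end{lemma}

\begin{proof}
Take $n$-th Fourier coefficients in $\theta'$. That of $e^{it\Bd\cdot\Bx}$ is
$i^ne^{-in\theta}J_n(tr)$, by the Jacobi--Anger formula. That of the outgoing
wave $u-e^{it\Bd\cdot\Bx}$ is $c_nH_n(tr)$ for $r>2$, with a constant $c_n$.
Their sum is the restriction of a solution to \eqref{ode}, so
$c_n=i^ne^{-in\theta}b_n$. Comparing \eqref{large} with \eqref{far}, we see
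that the $n$-th Fourier coefficient of $A_\infty[t](\theta,\cdot)$ is
$W_n(t)e^{-in\theta}$. The series converges absolutely, since Lemma
\ref{bound} applies to all but finitely many $|n|$.
\end{proof}

\section{S-vanishing structures}

Let $N\ge0$ be an integer. The following notion was introduced in
\cite[Section 3]{AKLL2}, where $t$ is written as $\rho\omega$ with $\omega$
fixed.

\begin{definition}\label{Svan}
The structure $(\mu,\ep)$ is S-vanishing of order $N$ at low frequencies if
$W_n(t)=o(t^{2N})$ as $t\to0$ for each $|n|\le N$.
\end{definition}

The remaining coefficients are negligible whatever the layers are.

\begin{prop}\label{low}
If $0<t\le t_0$ and $2\kappa t\le N+1$, then
\begin{equation}\label{lowest}
 \sup_{\theta,\theta'}\big|A_\infty[t](\theta,\theta')\big|
 \le\sum_{|n|\le N}|W_n(t)|+74\,(2t^2)^{N+1}.
\end{equation}
For an S-vanishing structure of order $N$ at low frequencies, the right-hand
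side is $o(t^{2N})$ as $t\to0$.
\end{prop}

\begin{proof}
Since $2t^2\le1/8$, Lemma \ref{bound} gives
\[
 \sum_{|n|>N}|W_n(t)|\le64\sum_{n>N}(2t^2)^n\le74\,(2t^2)^{N+1}.
\]
Now use Lemma \ref{fourier} and Definition \ref{Svan}.
\end{proof}

\section{Enhancement of near cloaking}

We now recall the cloak of \cite[Section 4]{AKLL2}. For $0<\rho<1$, let
$F_\rho$ be the radial map which sends the radii $0,\rho,2\rho,2$ to
$0,1,3/2,2$, is affine in the radius between these values, and is the identity
for $|\Bx|\ge2$. One shrinks the structure by composing its coefficients with
$\Psi_{1/\rho}(\Bx)=\Bx/\rho$, and then pushes the equation forward by
$F_\rho$. The coefficients $\mu^{-1}$ and $\ep$ become $a_\rho$ and $q_\rho$,
where
\begin{equation}\label{push}
 a_\rho\circ F_\rho=\frac{DF_\rho\,DF_\rho^T}{(\mu\circ\Psi_{1/\rho})\det DF_\rho},
 \qquad
 q_\rho\circ F_\rho=\frac{\ep\circ\Psi_{1/\rho}}{\det DF_\rho}.
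\end{equation}
This is the medium denoted by
$\big((F_\rho)_*(\mu\circ\Psi_{1/\rho}),(F_\rho)_*(\ep\circ\Psi_{1/\rho})\big)$
in \cite{AKLL2}. At frequency $\omega>0$ its total field $w$ satisfies
\begin{equation}\label{cloak}
 \begin{cases}
 \nabla\cdot a_\rho\nabla w+\omega^2q_\rho w=0 \quad\mbox{in }\Omega,\\
 \nu\cdot a_\rho\nabla w=0 \quad\mbox{on }\p\Omega,\\
 w-e^{i\omega\Bd\cdot\Bx}\mbox{ is outgoing}.
 \end{cases}
\end{equation}
Let $A^\rho_\infty[\omega]$ be the far-field pattern of $w$, defined as in
\eqref{far}. The scattering cross section of the cloak is
\begin{equation}\label{cross}
 S^\rho[\omega](\theta'):=\int_0^{2\pi}\big|A_\infty^\rho[\omega](\theta,\theta')\big|^2\,d\theta .
\end{equation}
The usual invariance argument of transformation optics undoes the scaling and
the blow-up in one step.

\begin{lemma}\label{change}
We have $A^\rho_\infty[\omega]=A_\infty[\rho\omega]$.
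\end{lemma}

\begin{proof}
The map $G(\Bx)=F_\rho(\rho\Bx)$ is bi-Lipschitz from $\overline\Omega$ onto
itself. Let $\varphi\in H^1(\Omega)$ have bounded support, and put
$u=w\circ G$ and $\psi=\varphi\circ G$. By \eqref{push} and the chain rule,
\[
 \int_\Omega\big(a_\rho\nabla w\cdot\nabla\varphi-\omega^2q_\rho w\varphi\big)
 =\int_\Omega\big(\mu^{-1}\nabla u\cdot\nabla\psi-\rho^2\omega^2\ep u\psi\big).
\]
Moreover, $u(\Bx)=w(\rho\Bx)$ for $|\Bx|\ge2/\rho$. So $w$ solves
\eqref{cloak} if and only if $u$ solves \eqref{scat} with $t=\rho\omega$. The
two patterns agree because the factor in front of $A_\infty$ in \eqref{far}
depends only on the product of the frequency and the radius.
\end{proof}

We arrive at the theorem of Ammari, Kang, Lee and Lim.

\begin{theorem}\label{main}
Let $(\mu,\ep)$ be S-vanishing of order $N$ at low frequencies, and let
$\omega>0$. Then, as $\rho\to0$,
\[
 A_\infty^\rho[\omega](\theta,\theta')=o(\rho^{2N})
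 \qquad\mbox{and}\qquad
 S^\rho[\omega](\theta')=o(\rho^{4N}),
\]
uniformly in $\theta$ and $\theta'$.
\end{theorem}

\begin{proof}
Let $\rho\le\rho_0:=\min\{1/2,\ t_0/\omega,\ (N+1)/(2\kappa\omega)\}$. The
first estimate follows from Lemma \ref{change} and Proposition \ref{low} with
$t=\rho\omega$. The second follows from the first and \eqref{cross}.
\end{proof}

The bound \eqref{lowest} involves $\rho$ and $\omega$ only through
$t=\rho\omega$. Both estimates are therefore uniform over the whole band of
frequencies $(0,\omega]$. Note also that the proof never used that $\mu$ and
$\ep$ are piecewise constant. It applies to any measurable radial coefficients
in $1<|\Bx|<2$ which lie between two positive constants.

\section{The vanishing conditions and an example}

To design structures, the authors of \cite{AKLL2} restate Definition
\ref{Svan} as the vanishing of the coefficients, up to order $t^{2N}$, in an
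expansion of $W_n(t)$ in powers of $t$ and $\ln t$. We show here that this
form of the hypothesis also needs no transfer matrices. We separate the
logarithm from the entire functions, as is done in effective-range theory;
see \cite{RE} for two-dimensional potential scattering.

\begin{prop}\label{formula}
For each $n\ge0$ there are entire functions $P_n$ and $Q_n$, with
$Q_n(0)\ne0$ and $P_0(0)=0$, such that for small $t>0$
\begin{equation}\label{PQ}
 W_n(t)=\frac{-4i\,t^{2n}P_n(t^2)}{Q_n(t^2)+\frac{2i}{\pi}\,t^{2n}P_n(t^2)\ln t}.
\end{equation}
\end{prop}

\begin{proof}
The coefficients of the linear equation \eqref{ode} are affine in $t^2$, so
$y:=y_n(2)$ and $z:=2y_n'(2+)$ are entire functions of $t^2$. Let
$\mathcal L[g]:=zg-y\,t\,dg/dt$. Since $f_n$ is a multiple of $y_n$,
\eqref{fn} gives
\begin{equation}\label{match}
 \mathcal L[J_n(2t)]+b_n\,\mathcal L[H_n(2t)]=0.
\end{equation}
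By the series \cite[9.1.10, 9.1.11]{AS}, $t^{-n}J_n(2t)$ is entire in $t^2$ and
\[
 H_n(2t)=t^{-n}E_n(t^2)+\frac{2i}\pi J_n(2t)\ln t,
\]
where $E_n$ is entire and $E_n(0)\neq0$ for $n\ge1$. Define entire functions
$P_n$ and $Q_n$ by
\[
 t^nP_n(t^2)=\mathcal L[J_n(2t)],\qquad
 t^{-n}Q_n(t^2)=\mathcal L[t^{-n}E_n(t^2)]-\frac{2i}\pi\,yJ_n(2t).
\]
If $n\ge1$, then $yz>0$ at $t=0$ by the identity in \eqref{energy}, so
$Q_n(0)=(z+ny)|_{t=0}\,E_n(0)\ne0$. If $n=0$, then $y=1$ and $z=0$ at $t=0$,
so $P_0(0)=0$ and $Q_0(0)=-2i/\pi$. The denominator in \eqref{PQ} equals
$t^n\mathcal L[H_n(2t)]$ and tends to $Q_n(0)$ as $t\to0$. Thus \eqref{PQ}
follows from \eqref{match}.
\end{proof}

Expanding \eqref{PQ} in a geometric series, we obtain an expansion of $W_n(t)$
in the functions $t^{2n+2l}(\ln t)^j$, $0\le j\le l$. These have distinct
orders of magnitude as $t\to0$, and they are $o(t^{2N})$ exactly when $n+l>N$.
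So Definition \ref{Svan} holds if and only if all the coefficients with
$n+l\le N$ vanish. Formula \eqref{PQ} also gives a simpler criterion and a
better rate.

\begin{cor}
The structure is S-vanishing of order $N$ at low frequencies if and only if
$P_n$ vanishes at $0$ to order at least $N-n+1$ for $0\le n\le N$. In that
case the estimates of Theorem \ref{main} hold with $O(\rho^{2N+2})$ and
$O(\rho^{4N+4})$.
\end{cor}

\begin{proof}
For small $t$, $|W_n(t)|$ is comparable to $|t^{2n}P_n(t^2)|$. A power series
in $t^2$ is $o(t^{2N})$ if and only if it is $O(t^{2N+2})$. This proves the
criterion, and shows that the right-hand side of \eqref{lowest} is then
$O(t^{2N+2})$.
\end{proof}

As an example, take one layer and $N=1$. For $n=0$, integrating \eqref{ode}
gives $z=-\frac32\ep_1t^2+O(t^4)$. For $n=1$ and $t=0$, we have
$y_1(r)=(r+r^{-1})/2$ in the layer. Since $J_0(2t)=1-t^2+O(t^4)$ and
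$J_1(2t)=t+O(t^3)$, we find
\[
 P_0'(0)=2-\frac32\,\ep_1,\qquad P_1(0)=\frac{3}{4\mu_1}-\frac54 .
\]
The layer is therefore S-vanishing of order $1$ exactly when $\ep_1=4/3$ and
$\mu_1=3/5$. These are the values found numerically in
\cite[Section 5]{AKLL2}. The resulting cloak has far-field pattern $O(\rho^4)$
and cross section $O(\rho^8)$.

\section{Conclusion}

We have derived the enhancement of near-cloaking for the Helmholtz equation
from the sign of the energy of each mode in the coating. Through the Bessel
recurrence, this sign bounds all the scattering coefficients of order greater
than $N$, and the equation never has to be solved inside the layers. As in
\cite{AKLL2}, the theorem takes an S-vanishing structure as given. The
existence of such structures for every $N$ is a separate question, which we
have not addressed.

\end{document}
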